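# Uniqueness for Cahn–Hilliard systems with singular potentials and without conservation of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness and locally Lipschitz dependence on the data for weak solutions of the Cahn–Hilliard equation with a singular potential, no-flux boundary conditions and an arbitrary bounded Lipschitz mass source, for as long as every phase is present. The result holds in dimensions $d\le3$, for logarithmic and obstacle potentials, for any number of phases, and with non-conservative multiplicative noise. We also construct probabilistically strong solutions. Applications include inpainting and tumour growth. The proof moves the mass difference of two solutions into the diffuse interface of one of them, and needs no separation from the pure phases.

## 1. Introduction

Consider, with Neumann boundary conditions,

$$
d\phi=\big(\Delta\nu+s(t,x,\phi)\big)dt+\sum_k\gamma_k(t,x,\phi)\,dW^k,\qquad \nu\in-\Delta\phi+\partial\Psi(\phi),\tag{1.1}
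$$

where $\Psi$ is the logarithmic or the double obstacle potential on $[-1,1]$. Sources depending on $\phi$ occur in image inpainting [BEG], in reacting mixtures and in tumour growth [GLSS]. Uniqueness of weak solutions has been an open problem even for $\gamma=0$.

The obstruction is easy to state. Let $u$ be the difference of two solutions, $m$ its spatial mean, and $\hat\xi$ the difference of the singular parts of $\partial\Psi$. The $H^{-1}$ estimate for $u-m$ contains the term $\int\hat\xi\,(u-m)$. Monotonicity gives $\int\hat\xi u\ge0$. For $m\int\hat\xi$, however, the direct bound is only linear in $|m|$, and uniqueness requires a quadratic one.

**Known results.**

- With conserved mass, $m=0$ and uniqueness is classical [BE, EL, KNP]. It extends to affine sources with constant coefficients, because the mean then solves a closed ODE (Giorgini, Grasselli and Miranville [GGM]).
- For inpainting, weak solutions exist for the logarithmic potential [CFM, Mi] and for the double obstacle potential (Garcke, Lam and Styles [GLS]). The latter paper records uniqueness for Dirichlet conditions and identifies $m\neq0$ as the obstacle for Neumann conditions. See [FLRS] for existence in a multi-species model.
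- For nonlinear sources and the logarithmic potential, global uniqueness is known in two dimensions for solutions regular enough to control $\Psi''(\phi)$ [GLRS, La]. In 2026, Lasarzik, Rocca and Schimperna [LRS] still describe nonlinear sources as an obstacle even to weak–strong uniqueness, owing to "the lack of a contractive estimate for the spatial mean".
- With noise, pathwise uniqueness for singular potentials is known when the noise conserves mass. See [DZ, DG] for $d=1$, Di Primio, Grasselli and Scarpa [DGS] for $d\le3$, and also [BM]. For non-conservative noise and the logarithmic potential, Scarpa [Sc] constructs martingale solutions when the mobility is degenerate.

**New results.** Theorem 1 proves uniqueness in the usual class of weak solutions, together with a Lipschitz estimate. It has no smallness or sign condition on the source or the noise, and covers $d\le3$ and any number of phases. Theorem 2 constructs probabilistically strong solutions up to the extinction of a phase, and globally under a natural sign condition. Corollary 7 gives global well-posedness of (1.1). Theorem 8 gives uniqueness for a tumour model with chemotaxis and active transport.

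**Method.** We start from the scheme that Orrieri, Rocca and Scarpa [ORS, §3.3], following [MRS], use for *regular* potentials. They estimate the mean and the zero-mean part of $u$ together, and close the estimate by Gronwall's lemma with a random integrable weight, up to stopping times. As in [ORS], our existence theorem uses a noise that switches off at the boundary of the physical range.

The weight in [ORS] involves the $L^2$ norm of $\Psi''(\phi)$, which is not available here. We replace $u-m$ by

$$
v=u-\eta m,
$$

where $\eta$ has mean one and is supported in the interface of the first solution. The potential is regular there, so $\int\hat\xi v$ has a lower bound that is quadratic in $m$. The price is a term containing $d\eta$, and the energy estimate suffices to control it.

Testing in the interface has been used before to identify Lagrange multipliers [BE], in the multiphase case together with a connectivity argument [BGSS]. Solution-dependent $H^{-1}$ norms of a different kind are used for variable mobilities in [BB, CGGG].

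## 2. Setting and main theorems

Let $D\subset\mathbb R^d$, $d\le3$, be a bounded connected open set that is convex or of class $C^{1,1}$. Integrals over $D$ use normalised Lebesgue measure. Put $H=L^2(D)$ and $V=H^1(D)$, also for vector- and matrix-valued functions. The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For sequences we write $|G|^2=\sum_k|G_k|^2$ and $\|G\|^2=\sum_k\|G_k\|^2$, and similarly for other Hilbert norms.

Let $A:V\to V^*$ be $-\Delta$ with Neumann conditions, and let $\bar f=\langle f,1\rangle$. We give $V^*$ the inner product

$$
(f,g)_*=\langle f-\bar f,A^{-1}(g-\bar g)\rangle+\bar f\cdot\bar g .
$$

We use the embeddings $V\subset L^6$ and $L^{6/5}\subset V^*$, and the facts

$$
(A\mu,v)_*=(\mu,v)\ \text{ if }\bar v=0,\qquad \|u\|^2\le C\|u\|_*\|u\|_V,\qquad \|\nabla u\|_{L^3}\le C\|Au\|.\tag{2.1}
$$

The last one follows from $H^2$ regularity for the Neumann problem [Gr].

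For $N\ge2$ phases, define

$$
\Pi=\Big\{r\in\mathbb R^N:\sum_ir^i=1\Big\},\qquad \Sigma=\Pi\cap[0,\infty)^N,\qquad E=\Big\{z\in\mathbb R^N:\sum_iz^i=0\Big\}.
$$

Let $P$ be the orthogonal projection onto $E$. Let $(W^k)$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. We study

$$
\begin{aligned}
d\varphi&=\big(-A\mu+S(t,x,\varphi)\big)dt+\sum_kg_k(t,x,\varphi)\,dW^k,\\
\mu&=A\varphi+P\xi+\pi(\varphi),\qquad \xi^i\in\beta_i(\varphi^i).
\end{aligned}\tag{2.2}
$$

Our standing assumptions are the following.

**(H1)** Each $\beta_i$ is a maximal monotone graph with $(0,\infty)\subset\operatorname{dom}\beta_i\subset[0,\infty)$. On $(0,\infty)$ it is a locally Lipschitz function, normalised to vanish on $[1,\infty)$.

**(H2)** The map $\pi:\Sigma\to E$ is Lipschitz. The maps $S$ and $g=(g_k)$, from $[0,\infty)\times D\times\Sigma$ to $E$ and $\ell^2(E)$ respectively, are bounded, measurable, and Lipschitz in the last variable uniformly in $(t,x)$.

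The logarithmic potential corresponds to $\beta_i(s)=\theta_i\min(\log s,0)$ with $\theta_i>0$. The obstacle potential corresponds to $\beta_i=\partial I_{[0,\infty)}$.

Put $\beta_i^0=\beta_i$. For $0<\lambda\le1$, let $\beta_i^\lambda$ be the Yosida approximation [Br], characterised by

$$
y=\beta_i^\lambda(a)\iff y\in\beta_i(a-\lambda y).
$$

All these graphs are nonpositive and vanish on $[1,\infty)$. Also $|\beta_i^\lambda|\le|\beta_i|$ on $(0,\infty)$.

**Definition.** Let $\tau$ be a bounded stopping time and $\lambda\in[0,1]$. Let $Q,f,G_k$ be progressively measurable $E$-valued random fields with $Q,f\in L^2(0,\tau;H)$ and $|G|\in L^2(0,\tau;L^4)$ almost surely. A *$\lambda$-trajectory with forcing $(Q,f,G)$* is a progressively measurable triple $(\varphi,\mu,\xi)$ such that $\varphi$ is $\Pi$-valued, $\varphi(0)\in V$ is deterministic, and almost surely

$$
\varphi\in C([0,\tau];H)\cap L^\infty(0,\tau;V),\qquad \mu\in L^2(0,\tau;V),\qquad \xi\in L^2(0,\tau;H),
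$$

$$
d\varphi=(-A\mu+Q)\,dt+\sum_kG_k\,dW^k\ \text{ in }V^*,\qquad \mu=A\varphi+P\xi+f,\qquad \xi^i\in\beta_i^\lambda(\varphi^i).\tag{2.3}
$$

A *solution* of (2.2) is a $0$-trajectory with forcing $(S(t,\cdot,\varphi),\pi(\varphi),g(t,\cdot,\varphi))$.

For any trajectory, $\mu$ is $E$-valued and $A\varphi\in L^2(0,\tau;H)$. No moments are required. For $g=0$ this is the usual class of weak solutions.

Define the following compact subset of $H$:

$$
K_R=\{\phi\in V:\ \phi\in\Pi\text{ a.e.},\ \ \|\nabla\phi\|\le R,\ \ \bar\phi^i\ge1/R\text{ for all }i\}.
$$

**Theorem 1 (stability and uniqueness).** *Assume (H1) and (H2). Let $(\varphi,\mu,\xi)$ and $(\tilde\varphi,\tilde\mu,\tilde\xi)$ be solutions on $[0,\tau]$. Put $u=\varphi-\tilde\varphi$ and $\Gamma=1+\|\mu\|_V^2+\|\xi\|^2+\|\tilde\xi\|^2$.*

*(a) If almost surely $\varphi(t)\in K_R$ on $[0,\tau]$ and $\int_0^\tau\Gamma\,dt\le R$, then*

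$$
\mathbb E\Big[\|u(\tau)\|_*^2+\int_0^\tau\|u\|_V^2\,dt\Big]\le C_R\|u(0)\|_*^2 ,
$$

*where $C_R$ depends only on $R$, $D$ and the coefficients.*

*(b) If $u(0)=0$ and $\min_i\bar\varphi^i(t)>0$ for $0\le t<\tau$, then the two triples coincide almost surely.*

For $g=0$, part (a) gives locally Lipschitz dependence in $C([0,T];V^*)\cap L^2(0,T;V)$.

Existence requires two more assumptions.

**(H3)** The map $g$ is Lipschitz in $(x,r)$ uniformly in $t$, and $g^i_k(t,x,r)=0$ when $r^i=0$. If $g\not\equiv0$, then $s^2\beta_i'(s)$ is essentially bounded on $(0,1)$.

**(H4)** The datum $\varphi_0\in V$ is $\Sigma$-valued, $\min_i\bar\varphi_0^i>0$, and $F_i(\varphi_0^i)\in L^1$, where $F_i(s)=\int_1^s\beta_i$.

The conditions on $\beta_i'$ and $F_i$ are automatic for the logarithmic and obstacle potentials.

**Theorem 2 (existence).** *Assume (H1)–(H4). On the given probability space there are a stopping time $\tau^*\in(0,\infty]$ and a triple with $\varphi(0)=\varphi_0$ that solves (2.2) on $[0,\tau]$ for every bounded stopping time $\tau<\tau^*$. The quantity $\min_i\bar\varphi^i(t)$ is positive for $t<\tau^*$. On $\{\tau^*<\infty\}$ it tends to $0$ as $t\uparrow\tau^*$.*

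*Moreover, $\tau^*=\infty$ almost surely if, for some $L$,*

$$
\int_DS^i(t,x,\phi(x))\,dx\ge-L\bar\phi^i\quad\text{for all }i,\ t\text{ and all measurable }\phi:D\to\Sigma.\tag{2.4}
$$

By Lipschitz continuity, (2.4) holds whenever $S^i\ge0$ on $\{r^i=0\}$, the usual quasi-positivity condition of reaction kinetics. Some condition is necessary, since a nonzero constant source drives $\bar\varphi$ out of $\Sigma$.

We make no claim when a phase is absent initially (see [GSS] for existence in that situation), or for non-constant mobility.

## 3. Preliminary lemmas

### The interface matrix

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. With $(e_i)$ the standard basis of $\mathbb R^N$, set

$$
M_\delta(r)=\sum_{i<j}\chi(r^i/\delta)\,\chi(r^j/\delta)\,(e_i-e_j)\otimes(e_i-e_j).
$$

This matrix is symmetric and has range in $E$. It is bounded, together with each of its derivatives in $r$. Its key property is that

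$$
\text{row }i\text{ and column }i\text{ of }M_\delta(r)\text{ vanish if }r^i\le2\delta.\tag{3.1}
$$

**Lemma 3.** *For every $R$ there is $\delta\in\{1/n:n\in\mathbb N\}$ such that*

$$
z\cdot\overline{M_\delta(\phi)}\,z\ge\delta|z|^2\qquad\text{for all }\phi\in K_R,\ z\in E.
$$

*Proof.* Otherwise there are $\phi_n\in K_R$ and unit vectors $z_n\in E$ with

$$
\sum_{i<j}(z_n^i-z_n^j)^2\int\chi(n\phi_n^i)\chi(n\phi_n^j)<1/n .
$$

Along a subsequence, $z_n\to z$ and $\phi_n\to\phi\in K_R$ almost everywhere. By Fatou's lemma, the set $\{\phi^i>0,\ \phi^j>0\}$ is null whenever $z^i\ne z^j$.

Since $0\neq z\in E$, the set $I=\{i:z^i=\max_jz^j\}$ is nonempty and proper. Put

$$
a=\sum_{i\in I}\phi^i_+,\qquad b=\sum_{j\notin I}\phi_+^j .
$$

Then $ab=0$ and $a+b\ge1$. Hence $\min(a,1)\in V$ takes only the values $0$ and $1$. It is therefore constant, as $D$ is connected. Thus $a\equiv0$ or $b\equiv0$, which contradicts the positivity of all the means $\bar\phi^i$. ∎

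**The order parameter determines $\mu$ and $\xi$.** Consider a $0$-trajectory whose means are positive. By (2.3),

$$
A\mu=Q-\partial_t\Big(\varphi-\sum_k\int_0^\cdot G_k\,dW^k\Big),\tag{3.2}
$$

which determines $\mu-\bar\mu$.

At a fixed time, let $\rho=M_{1/n}(\varphi)$, with $n$ the least integer for which $\bar\rho$ is invertible on $E$. Such an $n$ exists by Lemma 3. Put $\xi_0^i=\beta_i(\varphi^i)$ where $\varphi^i>0$, and $\xi_0^i=0$ elsewhere. By (3.1), $\rho P\xi=\rho\xi=\rho\xi_0$. Therefore

$$
\bar\mu=\bar\rho^{\,-1}\int\rho\,\big(A\varphi+f+\xi_0-(\mu-\bar\mu)\big).\tag{3.3}
$$

Now $P\xi=\mu-A\varphi-f$ is known. Finally, if $j=j(t,x)$ is the first index with $\varphi^j\ge1/N$, then

$$
\xi^i=(P\xi)^i-(P\xi)^j+\beta_j(\varphi^j).\tag{3.4}
$$

### Shifted monotonicity

Let $L_\delta$ be a Lipschitz constant for all the $\beta_i$ on $[\delta,\infty)$.

**Lemma 4.** *Let $\lambda,\tilde\lambda\in[0,1]$, $y\in\beta_i^\lambda(a)$, $\tilde y\in\beta_i^{\tilde\lambda}(\tilde a)$ and $h\in\mathbb R$. Suppose that $h=0$ or $a\ge2\delta$. Then*

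$$
(y-\tilde y)(a-\tilde a-h)\ge-\big(L_\delta+\delta^{-1}|y-\tilde y|\big)h^2-(\lambda+\tilde\lambda)|y||\tilde y|.
$$

*Proof.* Put $p=a-\lambda y\ge a$ and $\tilde p=\tilde a-\tilde\lambda\tilde y$, so that $y\in\beta_i(p)$ and $\tilde y\in\beta_i(\tilde p)$. The left side equals

$$
(y-\tilde y)(p-\tilde p-h)+(y-\tilde y)(\lambda y-\tilde\lambda\tilde y).
$$

The second term is at least $-(\lambda+\tilde\lambda)|y||\tilde y|$. By monotonicity, the first is at least $|y-\tilde y|\,(|p-\tilde p|-|h|)$. There are three cases.

- If $|p-\tilde p|\ge|h|$, the first term is nonnegative.
- If $|h|\ge\delta$, it is at least $-\delta^{-1}|y-\tilde y|h^2$.
- If $|p-\tilde p|<|h|<\delta$, then $h\ne0$, so $p\ge2\delta$ and $\tilde p\ge\delta$. Hence $|y-\tilde y|\le L_\delta|h|$, and the first term is at least $-L_\delta h^2$. ∎

### Stochastic calculus

**Lemma 5.** *Let $(\varphi,\mu,\xi)$ be a trajectory. Let $\Theta\in C^3(\mathbb R^N)$ have bounded second and third derivatives, and let $\zeta\in C^1(\bar D)$. Then*

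$$
\begin{aligned}
d\int\Theta(\varphi)\zeta={}&\Big[-\big(\nabla\mu,\nabla(\Theta'(\varphi)\zeta)\big)+\big(Q,\Theta'(\varphi)\zeta\big)+\frac12\sum_k\int\Theta''(\varphi)[G_k,G_k]\,\zeta\Big]dt\\
&+\sum_k\big(G_k,\Theta'(\varphi)\zeta\big)\,dW^k .
\end{aligned}
$$

*Proof.* The operator $J_n=(1+A/n)^{-1}$ maps $V^*$ to $V$ and commutes with $A$. Thus $J_n\varphi$ is a $V$-valued Itô process. Since $V\subset L^3$, the functional $\phi\mapsto\int\Theta(\phi)\zeta$ is $C^2$ on $V$ with Lipschitz second derivative. The Hilbert space Itô formula [DPZ] gives the identity for $(J_n\varphi,J_n\mu,J_nQ,J_nG)$.

The $J_n$ are contractions that converge strongly to the identity, on both $H$ and $V$. The map $\phi\mapsto\Theta'(\phi)\zeta$ is continuous from $V$ to $V$ with linear growth. By dominated convergence, the drifts converge in $L^1(0,\tau)$ and the stochastic integrands in $L^2(0,\tau;\ell^2)$, almost surely. The identity therefore passes to the limit in probability. ∎

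Below, $Z$ denotes a continuous local martingale starting at zero, which may change from line to line. Inequalities between differentials are meant on every time interval.

We use the following form of Gronwall's lemma. Let $X,B,\Lambda,\ell\ge0$, with $X$ continuous and adapted. Suppose that $dX+B\,dt\le(\Lambda X+\ell)\,dt+dZ$ and $\int_0^\tau\Lambda\le R$. Then

$$
\mathbb E\Big[X(\tau)+\int_0^\tau B\Big]\le e^R\,\mathbb E\Big[X(0)+\int_0^\tau\ell\Big].\tag{3.5}
$$

To prove this, multiply by $\exp(-\int_0^t\Lambda)$, localise $Z$, and apply Fatou's lemma. Stopping when $X(t)+\int_0^tB$ first reaches a level $a>0$ also gives

$$
\mathbb P\Big(\sup_{t\le\tau}\Big[X(t)+\int_0^tB\Big]\ge a\Big)\le\frac{e^R}{a}\,\mathbb E\Big[X(0)+\int_0^\tau\ell\Big].\tag{3.6}
$$

## 4. The main estimate

Let $(\varphi,\mu,\xi)$ be a $\lambda$-trajectory with forcing $(Q,f,G)$ on $[0,\tau]$. Let $(\tilde\varphi,\tilde\mu,\tilde\xi)$ be a $\tilde\lambda$-trajectory with forcing $(\tilde Q,\tilde f,\tilde G)$ on the same interval. Write $u=\varphi-\tilde\varphi$, and use hats for the other differences, as in $\hat Q=Q-\tilde Q$. The weight

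$$
\Lambda=1+\|\nabla\mu\|^2+\|A\varphi\|^2+\|Q\|+\big\||G|\big\|_{L^4}^2+\|\xi\|+\|\tilde\xi\|
$$

is almost surely integrable on $(0,\tau)$.

**Proposition 6.** *Suppose that $\varphi(t)\in K_R$ on $[0,\tau]$. There is a continuous adapted process $Y$ with $C^{-1}\|u\|_*^2\le Y\le C\|u\|_*^2$ such that*

$$
dY+\|u\|_V^2\,dt\le C\Big[\Lambda Y+\|\hat Q\|_*\|u\|_*+\|\hat f\|\|u\|+\|\hat G\|_*^2+(\lambda+\tilde\lambda)\|\xi\|\|\tilde\xi\|\Big]dt+dZ.\tag{4.1}
$$

*The constant $C$ depends only on $R$, $D$, $N$ and the $\beta_i$.*

*Proof.* **Step 1: the corrector.** Take $\delta$ from Lemma 3 and put

$$
\rho=M_\delta(\varphi),\qquad \eta=\rho\,\bar\rho^{\,-1},
$$

regarded as fields of linear maps $E\to E$. Then

$$
\bar\eta=\mathrm{Id}_E,\qquad\|\eta\|_{L^\infty}+\|\nabla\eta\|\le C.\tag{4.2}
$$

Apply Lemma 5 to each entry of $M_\delta$. The drift is bounded in absolute value by

$$
C\Big(\|\nabla\mu\|\,\|\nabla\zeta\|+\|\nabla\mu\|\,\|\nabla\varphi\|_{L^3}\|\zeta\|_{L^6}+\big(\|Q\|+\big\||G|\big\|_{L^4}^2\big)\|\zeta\|\Big).
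$$

By (2.1), this is at most $C\Lambda\|\zeta\|_V$. Let $\zeta$ range over a countable subset of $C^1(\bar D)$ that is dense in $V$. It follows that $\rho$ is a $V^*$-valued Itô process whose drift has norm at most $C\Lambda$. Its diffusion coefficients satisfy $\sum_k\|M_\delta'(\varphi)G_k\|_*^2\le C\Lambda$.

The finite-dimensional process $\bar\rho$ obeys the same bounds. By Lemma 3 it stays in a fixed compact set of invertible maps of $E$. Itô's formula for $\bar\rho^{\,-1}$ and the product rule give

$$
d\eta=b\,dt+\sum_kc_k\,dW^k\ \text{ in }V^*,\qquad\|b\|_*+\sum_k\|c_k\|_*^2\le C\Lambda.\tag{4.3}
$$

**Step 2: the modified distance.** Define

$$
m=\bar u\in E,\qquad v=u-\eta m,\qquad Y=\|v\|_*^2+|m|^2 .
$$

Then $v$ is $E$-valued and $\bar v=0$. By (4.2), $Y$ is equivalent to $\|u\|_*^2$, and $\|v\|\le C\|u\|$.

Let $q$ and $n_k$ be the spatial means of $\hat Q$ and $\hat G_k$. Then $|q|\le\|\hat Q\|_*$ and $\sum_k|n_k|^2\le\|\hat G\|_*^2$. We have $dm=q\,dt+\sum_kn_k\,dW^k$, so the product rule gives

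$$
dv=\Big(-A\hat\mu+\hat Q-\eta q-bm-\sum_kc_kn_k\Big)dt+\sum_k\big(\hat G_k-\eta n_k-c_km\big)dW^k .
$$

The drift is Bochner integrable in $V^*$, so the ordinary Itô formula in $V^*$ applies. Together with (2.1), it yields

$$
dY+2(\hat\mu,v)\,dt=\mathcal R\,dt+dZ,\tag{4.4}
$$

where

$$
\mathcal R=2\Big(v,\hat Q-\eta q-bm-\sum_kc_kn_k\Big)_*+2m\cdot q+\sum_k\|\hat G_k-\eta n_k-c_km\|_*^2+\sum_k|n_k|^2 .
$$

By (4.3) and the Cauchy–Schwarz inequality,

$$
|(v,bm)_*|+\sum_k\|c_km\|_*^2\le C\Lambda Y,\qquad\Big|\Big(v,\sum_kc_kn_k\Big)_*\Big|\le C(\Lambda Y)^{1/2}\|\hat G\|_* .
$$

Using (4.2) for the remaining terms, we obtain

$$
\mathcal R\le C\big(\Lambda Y+\|\hat Q\|_*\|u\|_*+\|\hat G\|_*^2\big).\tag{4.5}
$$

**Step 3: coercivity.** Since $v\in V$ is $E$-valued,

$$
(\hat\mu,v)=(\nabla u,\nabla v)+(\hat f,v)+(\hat\xi,v).
$$

By (4.2),

$$
(\nabla u,\nabla v)\ge\tfrac34\|\nabla u\|^2-C|m|^2,\qquad |(\hat f,v)|\le C\|\hat f\|\|u\|.
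$$

For the singular term, apply Lemma 4 pointwise with $a=\varphi^i$, $\tilde a=\tilde\varphi^i$ and $h=(\eta m)^i$. Its hypothesis holds by (3.1), and $|h|\le C|m|$. Summing over $i$ and integrating gives

$$
(\hat\xi,v)\ge-C\big(1+\|\hat\xi\|_{L^1}\big)|m|^2-(\lambda+\tilde\lambda)\|\xi\|\|\tilde\xi\| .
$$

The first term on the right is at least $-C\Lambda Y$. Finally, (2.1) gives $\|u\|^2\le\frac12\|\nabla u\|^2+CY$. Inserting these bounds and (4.5) into (4.4) proves (4.1). ∎

### Proof of Theorem 1

We prove a slightly more general estimate, which is needed in Section 5. In the setting of Proposition 6, suppose that

$$
|Q|+|f|+|G|\le C\ \text{ pointwise},\qquad\|\hat Q\|+\|\hat f\|+\|\hat G\|\le C\|u\|.\tag{4.6}
$$

For two solutions, this follows from (H2).

Since $\|A\varphi\|\le\|\mu\|+\|\xi\|+C$, we have $\Lambda\le C\Gamma$. Also $\|\xi\|\|\tilde\xi\|\le\Gamma$. The three forcing terms in (4.1) sum to at most $C\|u\|^2\le\frac12\|u\|_V^2+C'Y$. Therefore

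$$
dY+\tfrac12\|u\|_V^2\,dt\le C\,\Gamma\,(Y+\lambda+\tilde\lambda)\,dt+dZ.\tag{4.7}
$$

With $\lambda=\tilde\lambda=0$, inequality (3.5) gives part (a).

For part (b), we may assume $\mathbb P(\tau>0)>0$. Then $\varphi(0)\in K_R$ for large $R$. Define the stopping time

$$
\tau_R=\tau\wedge\inf\Big\{t\le\tau:\ \varphi(t)\notin K_R\ \text{ or }\int_0^t\Gamma>R\Big\}.\tag{4.8}
$$

As $K_R$ is closed in $H$ and $\varphi$ is continuous in $H$, part (a) applies on $[0,\tau_R]$. Hence $u=0$ there.

By lower semicontinuity, $\sup_{t\le\tau}\|\nabla\varphi(t)\|<\infty$ almost surely. The means are continuous and positive on $[0,\tau)$. So, almost surely, each $t<\tau$ satisfies $t\le\tau_R$ for large $R$. Thus $u=0$ on $[0,\tau]$. Formulas (3.2)–(3.4) then give $\mu=\tilde\mu$ and $\xi=\tilde\xi$. ∎

## 5. Proof of Theorem 2

We show that the Yosida approximations form a Cauchy family. No change of probability space is needed.

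**Step 1: approximation.** Fix $\varepsilon>0$ with $2\varepsilon<\min_i\bar\varphi_0^i$. Let $\vartheta:\Pi\to[0,1]$ be Lipschitz, equal to $0$ where $\min_ir^i\le\varepsilon$ and to $1$ where $\min_ir^i\ge2\varepsilon$. The map

$$
\mathsf p(r)^i=\frac{r_+^i}{\sum_jr_+^j}
$$

is a Lipschitz retraction of $\Pi$ onto $\Sigma$, and $\mathsf p(r)^i\le r_+^i$. We use the forcing

$$
Q=\vartheta(\bar\varphi)\,S(t,\cdot,\mathsf p(\varphi)),\qquad f=\pi(\mathsf p(\varphi)),\qquad G=\vartheta(\bar\varphi)\,g(t,\cdot,\mathsf p(\varphi)).\tag{5.1}
$$

It satisfies (4.6). By (H2) and (H3), it also satisfies

$$
\|\nabla f\|+\|\nabla G\|\le C(1+\|\nabla\varphi\|),\qquad|G^i|\le C\varphi_+^i.\tag{5.2}
$$

In Steps 1–4, constants may depend on $\varepsilon$ and on a time horizon $T$. Constants in the estimates of Steps 2–4 do not depend on $\lambda$.

For $\lambda>0$, consider

$$
d\varphi+A^2\varphi\,dt=\big[-A(P\beta^\lambda(\varphi)+f)+Q\big]dt+\sum_kG_k\,dW^k,\qquad\varphi(0)=\varphi_0,\tag{5.3}
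$$

where $\beta^\lambda(\varphi)=(\beta_i^\lambda(\varphi^i))_i$. We regard it as an equation for the $E$-valued unknown $\varphi-(1/N,\dots,1/N)$.

We use the Krylov–Rozovskii theorem [LR, Theorems 4.2.4 and 4.2.5]. It states that, in a Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$, an equation with hemicontinuous, weakly monotone, coercive coefficients of linear growth has a unique solution in $L^2(\Omega;C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V))$. Moreover, Itô's formula holds for $\|\cdot\|_{\mathcal H}^2$.

Let $V_s=\operatorname{dom}(1+A)^{s/2}$. The terms $\beta^\lambda(\varphi),f,Q,G$ are Lipschitz in $\varphi$ for the $H$ norm, so the theorem applies to (5.3) in $V_2\subset H\subset V_2^*$. For this solution, the bracket in (5.3) is square integrable in $V^*$, and $G$ is square integrable in $\ell^2(V)$. Now freeze these terms and apply the theorem to the resulting linear equation in $V_3\subset V\subset V^*$. By uniqueness,

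$$
\varphi\in C([0,T];V)\cap L^2(0,T;V_3).
$$

Put $\xi=\beta^\lambda(\varphi)$, $w=A\varphi+P\xi$ and $\mu=w+f$. This defines a $\lambda$-trajectory on every interval $[0,T]$. Subtracting the two Itô formulas gives

$$
\tfrac12\,d\|\nabla\varphi\|^2=\big[-(\nabla\mu,\nabla A\varphi)+(Q,A\varphi)+\tfrac12\|\nabla G\|^2\big]dt+dZ.\tag{5.4}
$$

The drift and diffusion of $\bar\varphi^i$ vanish when $\bar\varphi^i\le\varepsilon$. Itô's formula for $(\varepsilon-\bar\varphi^i)_+^3$ therefore shows that $\bar\varphi^i\ge\varepsilon$ at all times. As the means sum to one, $\bar\varphi^i\in[\varepsilon,1]$.

**Step 2: uniform bounds.** Put $F_i^\lambda(s)=\int_1^s\beta_i^\lambda\ge0$ and

$$
\mathcal F=1+\tfrac12\|\nabla\varphi\|^2+\sum_i\int F_i^\lambda(\varphi^i).
$$

Since $F_i^\lambda\le F_i$ on $[0,1]$, we have $\mathcal F(0)\le C$.

Let $\omega$ be a smooth probability density supported in $(0,1)$, and set $F_{i,\kappa}(s)=\int F_i^\lambda(s+\kappa r)\,\omega(r)\,dr$. We claim that

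$$
F_{i,\kappa}''(\varphi^i)\,|G^i|^2\le C.
$$

This is trivial if $g\equiv0$. Otherwise, on $(0,\infty)$ the function $\beta_i^\lambda$ is the composition of $\beta_i$ with its resolvent. The resolvent is $1$-Lipschitz and maps $[s,\infty)$ into itself. By (H3), $\beta_i^\lambda$ has Lipschitz constant at most $Cs^{-2}$ on $[s,\infty)$. Hence $F''_{i,\kappa}(s)\le Cs^{-2}$ for $s>0$, and (5.2) proves the claim.

Apply Lemma 5 with $\Theta(r)=\sum_iF_{i,\kappa}(r^i)$ and $\zeta=1$, and let $\kappa\to0$. The functions $F_{i,\kappa}'(\varphi^i)$ converge to $\xi^i$ uniformly, and weakly in $L^2(0,T;V)$. Add (5.4) to the resulting inequality. Since $\mu$ and $Q$ are $E$-valued, we get

$$
d\mathcal F\le\big[-(\nabla\mu,\nabla w)+(Q,w)+C\mathcal F\big]dt+dZ.\tag{5.5}
$$

We bound $\bar w=P\bar\xi$ as in [KNP]. For $a\in[\varepsilon,1]$ and $s\in\mathbb R$,

$$
\beta_i^\lambda(s)(s-a)\ge\tfrac\varepsilon2|\beta_i^\lambda(s)|-C.
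$$

This is checked separately for $s\le\varepsilon/2$, for $\varepsilon/2<s<1$, and for $s\ge1$. Consequently,

$$
\tfrac\varepsilon2\|\xi\|_{L^1}\le(w,\varphi-\bar\varphi)+C\le C\|\nabla w\|\|\nabla\varphi\|+C .
$$

Poincaré's inequality then gives

$$
\|w\|\le C(1+\|\nabla w\|)\,\mathcal F^{1/2}.\tag{5.6}
$$

Using (5.2), (5.6) and Young's inequality in (5.5), we find

$$
d\mathcal F+\tfrac12\|\nabla w\|^2dt\le C\mathcal F\,dt+dZ.\tag{5.7}
$$

Next, $(A\varphi,P\xi)=\sum_i(\nabla\varphi^i,\nabla\beta_i^\lambda(\varphi^i))\ge0$, so $\|P\xi\|\le\|w\|$. Formula (3.4) holds with $\beta_j^\lambda$ in place of $\beta_j$, and gives $\|\xi\|\le C(1+\|w\|)$.

We now display the index $\lambda$ and put

$$
B_\lambda=\sup_{t\le T}\|\nabla\varphi_\lambda(t)\|+\int_0^T\big(1+\|\mu_\lambda\|_V^2+\|\xi_\lambda\|^2\big)dt .
$$

Apply (3.6) to (5.7), and use (5.6) and the bound on $\xi$. This yields

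$$
\lim_{R\to\infty}\ \sup_{0<\lambda\le1}\mathbb P(B_\lambda>R)=0.\tag{5.8}
$$

**Step 3: the Cauchy property.** Let $u=\varphi_\lambda-\varphi_{\tilde\lambda}$ and $R\ge\max(1/\varepsilon,\|\nabla\varphi_0\|)$. Define $\tau_R$ by (4.8) with $\tau=T$. On the event $\{B_\lambda+B_{\tilde\lambda}\le R\}$ we have $\tau_R=T$. By (4.7) and (3.6), for every $a>0$,

$$
\mathbb P\Big(\sup_{t\le T}\|u\|_*^2+\int_0^T\|u\|_V^2\ge a\Big)\le\frac{C_R(\lambda+\tilde\lambda)}a+\mathbb P(B_\lambda+B_{\tilde\lambda}>R).
$$

Let $\lambda,\tilde\lambda\to0$ and then $R\to\infty$. By (5.8), $(\varphi_\lambda)$ is Cauchy in probability in $C([0,T];V^*)\cap L^2(0,T;V)$. By (5.8) and the interpolation inequality in (2.1), it is also Cauchy in probability in $C([0,T];H)$. Let $\varphi$ be the limit. It is adapted and, since $T$ is arbitrary, defined on $[0,\infty)$.

**Step 4: the limit equation.** The forcing terms (5.1) converge by Lipschitz continuity. Choose $\lambda_n\to0$ so that $\varphi_{\lambda_n}$ and the stochastic integrals converge almost surely in $C([0,T];H)$. By (5.8) and Fatou's lemma, $\liminf_nB_{\lambda_n}<\infty$ almost surely.

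Fix such a sample point. Then $\varphi\in L^\infty(0,T;V)$. Along a further subsequence,

$$
\mu_{\lambda_n}\rightharpoonup\mu\ \text{ in }L^2(0,T;V),\qquad\xi_{\lambda_n}\rightharpoonup\xi\ \text{ in }L^2(0,T;H).
$$

The two equations in (2.3) pass to the limit. Moreover, $\xi_{\lambda_n}^i\in\beta_i(\varphi_{\lambda_n}^i-\lambda_n\xi_{\lambda_n}^i)$, and the arguments converge strongly in $L^2((0,T)\times D)$. Maximal monotone graphs are strongly–weakly closed, so $\xi^i\in\beta_i(\varphi^i)$. In particular $\varphi\in\Sigma$, and $\mathsf p(\varphi)=\varphi$.

The last subsequence depends on the sample point. However, $\mu$ and $\xi$ are given in terms of $\varphi$ by (3.2)–(3.4). Taking the left derivative in (3.2), these formulas show that they are progressively measurable.

**Step 5: removing the cut-off.** Denote the process just constructed by $\varphi_{(\varepsilon)}$. Let $\tau_\varepsilon$ be the first time at which one of its means equals $2\varepsilon$. Up to that time, $\varphi_{(\varepsilon)}$ solves (2.2).

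For $\varepsilon'<\varepsilon$, Theorem 1 shows that $\varphi_{(\varepsilon)}=\varphi_{(\varepsilon')}$ up to $\tau_\varepsilon\wedge\tau_{\varepsilon'}$. Hence $\tau_\varepsilon\le\tau_{\varepsilon'}$, with strict inequality when $\tau_\varepsilon<\infty$. The processes therefore glue to a solution on $[0,\tau^*)$, where $\tau^*=\lim_n\tau_{1/n}$.

The mean $\bar\varphi$ has bounded drift and diffusion, so it has a limit at $\tau^*$ on $\{\tau^*<\infty\}$. The smallest component of this limit is $\lim_n2/n=0$.

**Step 6: global existence.** Assume (2.4). By (H3), $|\bar G^i|\le\int|G^i|\le C\bar\varphi^i$. Itô's formula gives

$$
\log\bar\varphi^i(t)\ge\log\bar\varphi_0^i-Ct+Z(t),\qquad t<\tau^*.
$$

Here $Z$ is a stochastic integral with bounded integrand, which we extend by zero after $\tau^*$. Its paths are bounded on bounded intervals. So no mean tends to zero in finite time, and $\tau^*=\infty$ almost surely. ∎

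## 6. Binary mixtures and tumour growth

Write $\partial\Psi=\alpha+p$, where $p$ is Lipschitz on $[-1,1]$ and $\alpha$ is a maximal monotone graph. Assume that $(-1,1)\subset\operatorname{dom}\alpha\subset[-1,1]$, that $\alpha$ is a locally Lipschitz function on $(-1,1)$, and that $\alpha(0)=0$. The logarithmic potential has $\alpha(r)=\frac\theta2\log\frac{1+r}{1-r}$. The double obstacle potential has $\alpha=\partial I_{[-1,1]}$.

Equation (1.1) is the case $N=2$ of (2.2). To see this, set

$$
\varphi=\tfrac12(1+\phi,1-\phi),\quad\mu=\tfrac12(\nu,-\nu),\quad S=\tfrac12(s,-s),\quad g=\tfrac12(\gamma,-\gamma),\quad\pi=\tfrac12(p,-p).
$$

For $r\le\frac12$, put $\beta_1(r)=\alpha(2r-1)$ and $\beta_2(r)=-\alpha(1-2r)$. Extend both by zero for $r\ge\frac12$. A selection $y\in\alpha(\phi)$ corresponds to $\xi=(\min(y,0),\min(-y,0))$, so that $y=\xi^1-\xi^2$.

**Corollary 7.** *Let $\Psi$ be the logarithmic or the double obstacle potential, and let $d\le3$. Let $s$ be bounded, measurable and uniformly Lipschitz in $\phi$, with*

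$$
\int_Ds(t,x,1)\,dx\le0\le\int_Ds(t,x,-1)\,dx .
$$

*Let $\gamma$ be a bounded measurable $\ell^2$-valued map, uniformly Lipschitz in $(x,\phi)$, with $\gamma(t,x,\pm1)=0$. Then for every $\phi_0\in V$ with $|\phi_0|\le1$, other than the constants $\pm1$, equation (1.1) has exactly one global solution.*

*Proof.* If $L$ is the Lipschitz constant of $s$, then

$$
-L(1+\bar\phi)\le\int_D s(t,x,\phi)\,dx\le L(1-\bar\phi).
$$

This is (2.4). Theorem 2 gives a global solution with $|\bar\phi|<1$ at all times. By Theorem 1(b), any other solution coincides with it. ∎

The corollary covers the logistic source $s=c(1-\phi^2)$. It also covers the inpainting source $s=\ell(x)(I(x)-\phi)$, with $0\le\ell\in L^\infty$ and $|I|\le1$.

In particular, the solutions of [GLS, Theorem 1] are unique unless the initial datum is one of the constants $\pm1$. Those solutions have $A\phi\in L^2(0,T;H)$, so their variational inequality is equivalent to the inclusion in (1.1). Their interface parameter is removed by rescaling $\nu$ and time.

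For $N$ phases, Theorems 1 and 2 likewise give global well-posedness of multi-colour inpainting, where $S=\ell(x)(I(x)-\varphi)$ with $I(x)\in\Sigma$.

Proposition 6 also applies to coupled systems. Consider, with Neumann conditions,

$$
\begin{aligned}
d\phi&=\big[\Delta\nu+(c_1\sigma-a)h(\phi)\big]dt+\sum_k\gamma_k(t,x,\phi)\,dW^k,\\
\nu&\in-\Delta\phi+\partial\Psi(\phi)-c_2\sigma,\\
d\sigma&=\big[\kappa\Delta\sigma-c_3\Delta\phi-c_4\sigma h(\phi)+c_5(\sigma_B-\sigma)\big]dt+\sum_k\mathcal H_k(\sigma)\,dW^k .
\end{aligned}\tag{6.1}
$$

Here $\kappa>0$, the $c_j$ are real constants, and $h$ is Lipschitz on $[-1,1]$. The fields $a$ and $\sigma_B$ are bounded and progressively measurable. The map $\gamma$ is bounded, measurable and uniformly Lipschitz in $\phi$, and $\mathcal H:H\to\ell^2(H)$ is Lipschitz.

For regular potentials, well-posedness of such systems is proved in [GL] without noise, and in [ORS] with noise and $c_2=c_3=0$. By a solution we mean one in which $(\phi,\nu)$ defines a $0$-trajectory and $\sigma$ is adapted with paths in $C([0,\tau];H)\cap L^2(0,\tau;V)$.

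**Theorem 8.** *Let $\Psi$ be any potential as at the start of this section. Two solutions of (6.1) with the same deterministic initial data coincide on $[0,\tau]$, provided that one of them satisfies $|\bar\phi(t)|<1$ for $0\le t<\tau$.*

*Proof.* Use the notation of Section 4, with $\varphi$ corresponding to the solution that satisfies the condition on the mean. Put $\hat\sigma=\sigma-\tilde\sigma$ and $\Lambda'=\Lambda+\|\tilde\sigma\|_V^2$. Stop as in (4.8), with $\Lambda'$ in place of $\Gamma$.

Since $L^{6/5}\subset V^*$,

$$
\|\hat Q\|_*\le C\|\hat\sigma\|+C(1+\|\tilde\sigma\|_{L^3})\|u\|,\qquad\|\hat f\|+\|\hat G\|\le C(\|u\|+\|\hat\sigma\|).
$$

Proposition 6 and (2.1) give

$$
dY+\tfrac12\|u\|_V^2\,dt\le C\big(\Lambda'Y+\|\hat\sigma\|^2\big)dt+dZ .
$$

In Itô's formula for $\|\hat\sigma\|^2$, the two coupling terms are bounded by $C\|\nabla u\|\|\nabla\hat\sigma\|$ and $C\|\tilde\sigma\|_{L^3}\|u\|_{L^6}\|\hat\sigma\|$. Absorbing $\nabla\hat\sigma$ into the dissipation, we find a constant $C_0>0$ with

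$$
d\|\hat\sigma\|^2\le\big(C_0\|u\|_V^2+C\Lambda'\|\hat\sigma\|^2\big)dt+dZ .
$$

Thus $X=Y+\|\hat\sigma\|^2/(2C_0)$ satisfies $dX\le C\Lambda'X\,dt+dZ$ and $X(0)=0$. By (3.6), $X=0$ up to the stopping time. Let $R\to\infty$ and conclude as in Theorem 1(b). ∎
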